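\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\mc}{\mathcal C}
\newcommand{\ml}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PG}{PG}

\title{A short proof of the classification of small weight codewords in Desarguesian planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adriaensen, Sz\H onyi, and Weiner classified the codewords of weight at most $5p-36$ in the code spanned by the lines of $\PG(2,p)$, for large enough primes $p$.
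We give a short proof which starts from the definition of the code and relies on no earlier results about it.
The proof rests on one observation: the power sums of a codeword along the lines of a pencil are binary forms.
It works for all $p \geq 13$ and up to weight $5p-16$, and this weight bound is sharp.

With one extra step, the classification extends to weight roughly $p\sqrt p$.
We also obtain Bagchi's spectral gap conjecture.
\end{abstract}

\section{Introduction}

This article gives an elementary explanation for the shape of the small weight codewords in the code of a Desarguesian plane of prime order.
The letter $p$ always stands for a prime, and $q$ for a power of $p$.
Further conventions are collected in Section~\ref{Sec:Prelim}.

\subsection{Small weight codewords}

\begin{df}
For a line $\ell$ of $\PG(2,q)$, let $\chi_\ell$ be the $\FF_p$-valued function on the points which is $1$ on $\ell$ and $0$ elsewhere.
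The code $\mc(2,q)$ consists of the $\FF_p$-linear combinations of these functions, or \emph{of lines} for short.
The \emph{support} $\supp(c)$ of a codeword $c$ consists of the points where $c$ is non-zero, and its \emph{weight} is $\wt(c) = |\supp(c)|$.
A set of lines \emph{covers} $c$ if its union contains $\supp(c)$.
\end{df}

Combinations of few lines have small weight, but in planes of prime order they are not the only such codewords.
Bagchi \cite{Bag12} and, independently, De Boeck and Vandendriessche \cite[Example 10.3.4]{DB14} found a codeword of weight $3p-3$ that is covered by three concurrent lines without being, for $p \geq 5$, a combination of them.
It is the first instance of the following notion from \cite{ASW}.

\begin{df}
Let $\ell_1, \dots, \ell_n$ be distinct lines through a point $P$.
An \emph{odd codeword} on these $n$ lines is a codeword that is covered by them and is non-constant on each set $\ell_i \setminus \{P\}$.
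\end{df}

Sz\H onyi and Weiner showed that codewords of small weight are covered by few lines.

\begin{res}[{\cite[Theorem 4.2]{SW}}]
\label{Res:SW}
For $q > 17$, every $c \in \mc(2,q)$ with $\wt(c) < \sqrt{q/2}\,(q+1)$ is covered by $\lceil \wt(c)/(q+1) \rceil$ lines.
\end{res}

From this they derived a classification in $\mc(2,p)$ up to weight $4p-22$.
The next step was taken by Adriaensen, Sz\H onyi, and Weiner.

\begin{res}[{\cite[Theorem 1.18]{ASW}}]
\label{Res:ASW}
Let $c \in \mc(2,p)$, where either $37 \leq p \leq 47$ and $\wt(c) \leq 4p+3$, or $p \geq 53$ and $\wt(c) \leq 5p-36$.
Then $c$ has one of the following types:
\begin{enumerate}
 \item a linear combination of at most $4$ lines;
 \item an odd codeword on $3$ lines plus a (possibly zero) multiple of a further line;
 \item an odd codeword on $4$ lines.
\end{enumerate}
\end{res}

We prove this result in the following stronger form.
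Note that $4p+3 \leq 5p-16$ as soon as $p \geq 19$.

\begin{thm}
\label{Thm:Main}
Let $p \geq 13$ be prime.
Every $c \in \mc(2,p)$ with $\wt(c) \leq 5p-16$ has one of the three types in Result~\ref{Res:ASW}.
\end{thm}

The conclusion fails at weight $5p-15$, see Example~\ref{Ex:Grid}.

\subsection{The method and its origins}

The proof in \cite[\S 5]{ASW} has two stages.
First, four covering lines are obtained from Result~\ref{Res:SW} and a corollary on gaps between weights.
Both depend on a resultant-type theorem about greatest common divisors of polynomials \cite[Result 2.1]{SW}.
Second, the three configurations of four lines are treated in turn.
For lines in general position, this takes a normalisation of the codeword and three lemmas, which set up and solve a system of functional equations.

Here both stages follow from Lemma~\ref{Lm:Sum}: multiplying a codeword by a form and summing along the lines of a pencil yields a binary form of the same degree.
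Multiplying by the equations of all covering lines but one isolates the remaining line, and this replaces the case analysis and the functional equations.
Multiplying by powers of a coordinate gives a Hankel determinant, and this replaces the resultant-type theorem.
A reader who takes the four covering lines from \cite{SW}, as is done in \cite{ASW}, obtains Result~\ref{Res:ASW} from Lemmas~\ref{Lm:Sum} and~\ref{Lm:Line} and the last proof of Section~\ref{Sec:Small} alone.

Several ideas come from earlier work.
The power sums are essentially the coefficients of the polynomials in \cite[\S 2]{SW} and \cite[Proposition 3.6]{ASW}, and power sums were used for the related direction problem by Kiss and Somlai \cite{KS}.
The bound in Lemma~\ref{Lm:Secant} occurs in dual form in \cite[\S\S 2--3]{SW}, under an extra hypothesis or with $s(q+1-s)$ in place of $s(q+2-s)$.
Bounding the multiplicity of a root of a determinant by a corank is also the principle behind the resultant method used there, and the argument with long lines in Proposition~\ref{Prop:Cover} is adapted from \cite[\S 3]{SW}.
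The factorisation of a Hankel matrix of power sums is classical, and is familiar from the decoding of BCH codes \cite{GZ}.
Removing part of a support by multiplying with linear forms is standard in arguments of Cayley--Bacharach type.

\subsection{Higher weights}

Problem 3 in \cite[\S 7]{ASW} asks up to which weight all codewords are built from a few lines and from odd codewords on them.
The case $n = \lfloor \sqrt p \rfloor$ of the next theorem shows that this holds at least up to weight roughly $p \sqrt p$.

\begin{thm}
\label{Thm:General}
Let $p$ be prime and $n$ a positive integer with $n(n-1) < p$.
If $c \in \mc(2,p)$ and $\wt(c) < (n+1)(p+1-n)$, then there is a set $\ml$ of at most $n$ lines such that $c$ is a linear combination of lines of $\ml$ and odd codewords on concurrent subsets of $\ml$.
\end{thm}

We also deduce the spectral gap conjecture of Bagchi \cite[Conjecture 1.3]{Bag17}, of which we know no earlier proof; see Corollary~\ref{Crl:Gap}.

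\subsection{Structure of the paper}

After fixing notation in Section~\ref{Sec:Prelim}, we prove three lemmas in Section~\ref{Sec:Sums} and deduce Theorem~\ref{Thm:Main} in Section~\ref{Sec:Small}.
Section~\ref{Sec:More} treats sharpness and higher weights, and plays no part in the proof of Theorem~\ref{Thm:Main}.
Section~\ref{Sec:Conclusion} raises two questions.

\section{Preliminaries}
\label{Sec:Prelim}

We write $c(x,y,z)$ for the value of $c$ at the point with homogeneous coordinates $(x,y,z)$.
Projective transformations permute the lines and hence preserve $\mc(2,q)$, so we may choose coordinates freely.
For a member $\ell$ of a set of lines $\ml$, we write $\ell^*$ for the set of points of $\ell$ lying on no other line of $\ml$.

A \emph{form of degree $d$} is a homogeneous polynomial of degree $d$ over $\FF_q$, where the zero polynomial is allowed.
A non-zero form of degree $d$ in $X,Y$ has at most $d$ roots on the projective line, counted with multiplicity.
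We put $0^0 = 1$, and recall that $\sum_{z \in \FF_q} z^d = 0$ unless $d$ is a positive multiple of $q-1$.

\section{Power sums along a pencil}
\label{Sec:Sums}

\begin{lm}
\label{Lm:Sum}
Let $c \in \mc(2,q)$ vanish at $Q = (0,0,1)$.
For every form $H(X,Y,Z)$ of degree $d$, there is a form $G(X,Y)$ of degree $d$ such that
\[
 \sum_{z \in \FF_q} c(x,y,z) H(x,y,z) = G(x,y) \qquad \text{for all } (x,y) \in \FF_q^2 \setminus \{(0,0)\}.
\]
\end{lm}

\begin{proof}
Powers of $x$ and $y$ can be taken out of the sum, so by linearity it suffices to treat $H = Z^d$.
Write $c = \sum_\ell \alpha_\ell \chi_\ell$.
A line $Z = aX+bY$ contributes $\alpha_\ell (ax+by)^d$ to the sum.
A line $aX+bY = 0$ contributes $\alpha_\ell\, \varepsilon \left(1-(ax+by)^d\right)$, where $\varepsilon = \sum_z z^d$; here we use that either $\varepsilon = 0$ or $d$ is a positive multiple of $q-1$.
The latter lines are those through $Q$, so the terms $\alpha_\ell\, \varepsilon$ add up to $c(Q)\, \varepsilon = 0$.
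What remains is a form of degree $d$.
\end{proof}

The first application describes a codeword on one of its covering lines.

\begin{lm}
\label{Lm:Line}
Let $c \in \mc(2,q)$ be covered by a set $\ml$ of $n \leq q$ lines, and let $\ell \in \ml$.
\begin{enumerate}
 \item The set $\ell^*$ contains either no points or at least $q+2-n$ points of $\supp(c)$.
 \item If no point of $\ell$ lies on three lines of $\ml$, then $c$ is constant on $\ell^*$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $n \leq q$, some point lies on no line of $\ml$.
Choose coordinates in which this point is $(0,0,1)$ and $\ell$ is $Z=0$.
Let $H$ be the product of $n-1$ linear forms defining the other lines of $\ml$.
Then $cH$ vanishes outside $\ell$, so Lemma~\ref{Lm:Sum} gives a form $G$ of degree $n-1$ with
\begin{equation}
 \label{Eq:Line}
 c(x,y,0)\, H(x,y,0) = G(x,y) \qquad \text{for all } (x,y) \neq (0,0).
\end{equation}

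(1) The points of $\ell^* \cap \supp(c)$ are the points of $\ell$ where $G$ does not vanish.
Either $G = 0$, or $G$ has at most $n-1$ roots.

(2) The form $H(X,Y,0)$ has $n-1$ distinct roots, and by \eqref{Eq:Line} they are roots of $G$.
Hence $G = \alpha H(X,Y,0)$ for a scalar $\alpha$, and $c = \alpha$ on $\ell^*$.
\end{proof}

The second application bounds the weight from below.

\begin{lm}
\label{Lm:Secant}
If $c \in \mc(2,q)$ and some line contains exactly $s$ points of $\supp(c)$, then $\wt(c) \geq s(q+2-s)$.
\end{lm}

\begin{proof}
This is clear for $s = 0$ and $s = q+1$.
Otherwise, we may assume that $Q = (0,0,1)$ is a point of the given line with $c(Q) = 0$.
Let $G_d$ be a form provided by Lemma~\ref{Lm:Sum} for $H = Z^d$, and put
\[
 A(X,Y) = \big( G_{i+j}(X,Y) \big)_{0 \leq i,j < s}.
\]
Then $\det A$ is a form of degree $2(0 + 1 + \dots + (s-1)) = s(s-1)$.

Each line $\ell$ through $Q$ consists of $Q$ and the points $(x,y,z)$, $z \in \FF_q$, for some fixed $(x,y)$.
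If it meets $\supp(c)$ in the $t = t_\ell$ points $(x,y,z_1), \dots, (x,y,z_t)$, then
\[
 A(x,y) = V \diag\big( c(x,y,z_1), \dots, c(x,y,z_t) \big) V^\top,
\]
where $V = (z_k^i)_{0 \leq i < s,\, 1 \leq k \leq t}$ is a Vandermonde matrix.
For the given line, $t=s$ and all three factors are invertible, so $\det A \neq 0$.

If $t < s$, then $(x,y)$ is a root of $\det A$ of multiplicity at least $s-t$.
To see this, assume by symmetry and scaling that $x = 1$.
As $A(1,y)$ has rank at most $t$, row operations over $\FF_q$ make $s-t$ rows of $A(1,Y)$ divisible by $Y-y$.

Counting the roots of $\det A$ now gives
\[
 s(q+1) - \wt(c) = \sum_{\ell \ni Q} (s - t_\ell) \leq s(s-1). \qedhere
\]
\end{proof}

\section{Small weight codewords}
\label{Sec:Small}

Theorem~\ref{Thm:Main} only needs the case $n=4$ of the following proposition.

\begin{prop}
\label{Prop:Cover}
Let $n$ be a positive integer with $n(n-1) < q$, and put $W = (n+1)(q+1-n)$.
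Every $c \in \mc(2,q)$ with $\wt(c) < W$ is covered by at most $n$ lines.
\end{prop}

\begin{proof}
Call a line \emph{long} if it contains more than $n$ points of $\supp(c)$.
Since $s(q+2-s) \geq W$ for $n+1 \leq s \leq q+1-n$, Lemma~\ref{Lm:Secant} shows that a long line contains at least $q+2-n$ such points.

Take $P \in \supp(c)$, and let $s$ be the largest number of points of $\supp(c)$ on a line through $P$.
Then
\[
 s(q+2-s) \leq \wt(c) \leq 1 + (s-1)(q+1),
\]
which gives $s(s-1) \geq q$, and so $s > n$.
Thus the long lines cover $c$.

There are at most $n+1$ long lines, since $n+2$ of them would give
\[
 \wt(c) \geq (n+2)(q+2-n) - \binom{n+2}2 = W + q + 3 - \binom{n+2}2 \geq W + \frac{(n-2)(n-3)}2 \geq W.
\]
If there are exactly $n+1$ and none can be omitted from the cover, then each of the disjoint sets $\ell^*$ meets $\supp(c)$.
As $n+1 \leq q$, Lemma~\ref{Lm:Line}(1) then gives $\wt(c) \geq (n+1)(q+1-n) = W$, a contradiction.
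\end{proof}

\noindent {\bf Theorem~\ref{Thm:Main}.} {\it
Let $p \geq 13$ be prime.
Every $c \in \mc(2,p)$ with $\wt(c) \leq 5p-16$ has one of the three types in Result~\ref{Res:ASW}.}

\begin{proof}
By Proposition~\ref{Prop:Cover}, at most $4$ lines cover $c$.
If the codeword has a constant value $\alpha$ on $\ell^*$ for a line $\ell$ of the cover, subtract $\alpha \chi_\ell$ and discard $\ell$.
The remaining lines cover the new codeword.
Repeat this as long as possible, always taking $\ell^*$ with respect to the current cover.
We end with a codeword $c'$ and a cover $\ml$ such that $c'$ is non-constant on $\ell^*$ for every $\ell \in \ml$.

If $\ml$ is empty, then $c' = 0$ and $c$ has type 1.
Otherwise, by Lemma~\ref{Lm:Line}(2), every line of $\ml$ contains a point lying on at least three lines of $\ml$.
Two such points would require five lines.
So $\ml$ consists of $3$ or $4$ lines through one point, and $c'$ is an odd codeword on these lines.
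If $|\ml| = 3$, at most one line was discarded and $c$ has type 2.
If $|\ml| = 4$, then $c = c'$ has type 3.
\end{proof}

\section{Odd codewords and higher weights}
\label{Sec:More}

In this section $q=p$.
We need a supply of codewords on concurrent lines.
The following construction is contained in \cite[Theorem 4.2]{ASW}, where it is derived from \cite{DGM}.
We include a direct proof.

\begin{lm}
\label{Lm:Construct}
Choose $m \geq 2$ lines through a point $P$ of $\PG(2,p)$, and let $R$ be the product of $p+1-m$ linear forms defining the other lines through $P$.
For every form $K$ of degree $m-2$, the product $KR$ defines a codeword of $\mc(2,p)$ covered by the chosen lines.
\end{lm}

\begin{proof}
The form $KR$ has degree $p-1$ and vanishes outside the chosen lines.
We show that every form of degree $p-1$ defines a codeword.
The constant function $1$ is the sum of all lines, so each $(aX+bY+Z)^{p-1}$ defines a codeword, of the shape $1 - \chi_\ell$.
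If a linear functional $\varphi$ on the forms of degree $p-1$ vanishes on these powers, then
\[
 \sum_{i+j+k=p-1} \frac{(p-1)!}{i!\,j!\,k!}\, \varphi(X^iY^jZ^k)\, a^i b^j = 0 \qquad \text{for all } a,b \in \FF_p.
\]
This polynomial in $a,b$ has degree less than $p$, so its coefficients vanish and $\varphi = 0$.
Hence these powers span all forms of degree $p-1$.
\end{proof}

\begin{ex}
\label{Ex:Grid}
Let $2 \leq m \leq p$.
Choose $m$ lines of the shape $Y = dX$, and take $K = \prod_{i=1}^{m-2} (Z - iX)$.
The support of $KR$ consists of $p+2-m$ points on each chosen line and does not contain $(0,0,1)$.
Its weight is therefore $m(p+2-m)$.

For $m=5$ and $p \geq 13$, the weight is $5p-15$.
Each of the five lines contains more than four points of the support, so no four lines cover this codeword.
It thus has none of the three types, and the weight bound in Theorem~\ref{Thm:Main} is sharp.
\end{ex}

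\begin{crl}[Bagchi's spectral gap conjecture]
\label{Crl:Gap}
Let $n$ be an integer with $1 \leq n \leq \sqrt{p-2}$.
Then $\mc(2,p)$ has codewords of weight $np+1$ and of weight $(n+1)(p+1-n)$, and none of any weight strictly in between.
\end{crl}

\begin{proof}
The two weights are attained by the sum of $n$ concurrent lines and by Example~\ref{Ex:Grid} with $m = n+1$.
Since $n$ lines contain at most $np+1$ points, Proposition~\ref{Prop:Cover} excludes the weights in between.
\end{proof}

Theorem~\ref{Thm:General} follows by combining Proposition~\ref{Prop:Cover} with the next statement.

\begin{prop}
If $c \in \mc(2,p)$ is covered by a set $\ml$ of at most $p$ lines, then $c$ is a linear combination of lines of $\ml$ and odd codewords on concurrent subsets of $\ml$.
\end{prop}

\begin{proof}
We use induction on $|\ml|$, the empty case being trivial.
Take $\ell \in \ml$.
It suffices to find a combination of the stated kind that agrees with $c$ on $\ell^*$, since the difference is then covered by $\ml \setminus \{\ell\}$.

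Choose coordinates as in the proof of Lemma~\ref{Lm:Line}, with in addition $(1,0,0) \in \ell^*$.
By \eqref{Eq:Line}, $c$ agrees on $\ell^*$ with $G(X,Y)/H(X,Y,0)$, a rational function of $X/Y$ with no pole at infinity.
Suppose that $P_a = (a,1,0)$ lies on exactly $m_a \geq 2$ lines of $\ml$.
At $P_a$ the denominator vanishes to order $m_a - 1$, and the numerator vanishes by \eqref{Eq:Line}.
So a pole at $P_a$ has order at most $m_a-2$.
By partial fractions, $c$ agrees on $\ell^*$ with a linear combination of $\chi_\ell$ and the functions
\[
 \left( \frac{Y}{X-aY} \right)^r, \qquad 1 \leq r \leq m_a - 2.
\]

Given such $a$ and $r$, choose $r+2$ lines of $\ml$ through $P_a$, including $\ell$, and apply Lemma~\ref{Lm:Construct} with $K = Y^r$.
Apart from $P_a$, each chosen line contains exactly one zero of the codeword $Y^r R$, so this is an odd codeword on these lines.
On $\ell \setminus \{P_a\}$ it is a non-zero scalar multiple of $Y^r (X-aY)^{p-1-r} = \big(Y/(X-aY)\big)^r$, as required.
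\end{proof}

\section{Conclusion and open problems}
\label{Sec:Conclusion}

Lemma~\ref{Lm:Sum} accounts both for the existence of a few lines covering a small weight codeword and for the values of the codeword on those lines.
The only restriction on the order of the plane is the inequality $n(n-1) < q$ in Proposition~\ref{Prop:Cover}.
This suggests two questions.
\begin{enumerate}
 \item How far can the condition $n(n-1) < p$ in Theorem~\ref{Thm:General} be relaxed?
 We have given a lower bound for the threshold sought in \cite[\S 7, Problem 3]{ASW}, but have not determined it.
 \item Example~\ref{Ex:Grid} attains equality in Lemma~\ref{Lm:Secant} with $s = m$.
 Which other codewords attain equality?
\end{enumerate}

\end{document}
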